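\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lemma}[prop]{Lemma}

\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\rank}{rank}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\pO}{\partial\Omega}

\begin{document}

\title{A Sturm oscillation theorem for steady states in several dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
How complicated can a solution of $\Delta u+f(u)=0$ be if it has only a few unstable directions? In one dimension Sturm's theorem bounds the number of oscillations by the Morse index, whatever the nonlinearity. We prove a counterpart in dimensions $2\le n\le 9$. Once oscillations below a fixed fraction of the amplitude are discarded, the interior Betti numbers of all level, sublevel and superlevel sets are bounded linearly by the Morse index. The constant is the same for every $f$ that is convex, concave or of one sign, with no assumption on its size or growth. The linear dependence is optimal, and the estimate fails for bistable nonlinearities. In the plane we also treat arbitrary $f$, and show that the Morse index is at least the number of critical points at which the Bernoulli function has a peak of ratio greater than $e^2$. This threshold is sharp.
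\end{abstract}

\maketitle

\section{Introduction}

Let $u$ be a steady state of the reaction-diffusion equation $u_t=\Delta u+f(u)$ on a domain $\Omega\subset\bbR^n$. Its Morse index, the number of negative eigenvalues of $L=-\Delta-f'(u)$, is the basic measure of its instability. The function $u$ is often much easier to observe than the spectrum of $L$, so it is natural to ask what each says about the other.

On an interval the answer is classical. If a Neumann solution consists of $k$ monotone pieces, then $Lu_x=0$ and Sturm's oscillation theorem show that its index is $k$ or $k+1$. In particular, no level set has more points than the index. This holds for every $f$, and so survives any singular limit of the equation.

In higher dimensions Smale \cite{S65} expressed the index as a count of conjugate points along a shrinking family of domains. Deng and Jones \cite{DJ11} and Cox, Jones and Marzuola \cite{CJM15} recast this count as a Maslov index, which accommodates general boundary conditions. The stated motivation of \cite{CJM15} is to connect the index with the geometry of the steady state, and with its sublevel sets in particular. The conjugate points, however, are defined through $L$, and cannot be seen in the graph of $u$.

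Direct connections are known under additional hypotheses. When $f'(t)>f(t)/t$ each nodal domain carries an unstable direction. For superlinear equations with controlled growth the index yields a priori bounds \cite{BL92,FZ21}. On radial domains a low index forces symmetry \cite{PW07}, and for the planar Allen--Cahn equation a finite index forces finitely many ends \cite{WW19}. For linear equations, Buhovsky et al.\ \cite{B22} showed that Courant's theorem has far-reaching extensions, including to higher Betti numbers, if small oscillations are ignored. Their bounds are in terms of the frequency. A nonlinear steady state has no single frequency: it may contain spikes of unrelated widths, nested inside one another, about which the equation gives no advance information.

Here we show that the Morse index alone controls this structure. For $2\le n\le9$, our main result says that the number of interior topological features of the level sets that persist over a fraction $\delta$ of the range of $u$ is at most
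\[
	C\delta^{-p}\,(1+\Mor(u)),
\]
with the same $C$ and $p$ for all $f$ that are convex, concave or of one sign. This covers the Gelfand problem and positive solutions of the Lane--Emden, logistic and nonlinear Schr\"odinger equations, uniformly in the exponent and the diffusion coefficient. To our knowledge it is the first bound of this kind that is uniform in the nonlinearity. In the plane we add a sharp count of critical points that holds for every $f$.

The analytic input is the H\"older estimate for stable solutions of Cabr\'e, Figalli, Ros-Oton and Serra \cite{CFRS}, with its extension to nonlinearities bounded below \cite{C22,P23}; see \cite{HZZ26} for recent work on sign-changing $f$. Two difficulties remain. For convex $f$ the lower bound may be arbitrarily large, and must be removed from the estimate. Moreover, the number of stable balls needed to cover $u$ is not controlled by the index, since a single spike can occupy arbitrarily many scales. The idea of covering at the stability radius and treating long annular regions separately is due to Song \cite{S19}, who used it to bound the Betti numbers of minimal hypersurfaces of bounded area. Our planar argument starts from the test functions of Sternberg and Zumbrun \cite{SZ98} and the classical $P$-function \cite{S81}. Related identities for the total curvature of planar Euler flows are used in \cite{GXX24,GLXX26}.

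These results give only one half of Sturm's theorem. They bound the oscillation by the index, and we prove no bound in the other direction. For $n\ge3$ we do not treat arbitrary $f$, and we do not know the best value of $p$.

\subsection*{Outline of the paper}
Section \ref{sec:def} fixes the notation and states the results. Section \ref{sec:stable} contains the estimates on stable balls. These are used in Section \ref{sec:cover} to build a cover adapted to $u$, from which the main theorem is deduced in Section \ref{sec:proof}. Section \ref{sec:plane} treats arbitrary nonlinearities in the plane. The topological facts we need are collected in Appendix \ref{app}.

\section{Definitions and statement of results}\label{sec:def}

\subsection{The Morse index}
Throughout, $\Omega\subset\bbR^n$ is a domain, $f\in C^1(\bbR)$, and $u\in C^2(\Omega)$ is a bounded, nonconstant solution of
\begin{equation}\label{eq}
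	\Delta u+f(u)=0 .
\end{equation}
No boundary condition is imposed unless one is stated. The quadratic form of $L$ is
\[
	Q(\phi)=\int_\Omega\left[|\nabla\phi|^2-f'(u)\phi^2\right].
\]
We define $\Mor(u)$ to be the supremum of the dimensions of the spaces of compactly supported Lipschitz functions on which $Q$ is negative definite. Using all of $H^1(\Omega)$ instead gives the Neumann index $\Mor_N(u)\ge\Mor(u)$. We say that $u$ is \emph{stable} in an open set $U$ if $Q(\phi)\ge0$ for all Lipschitz $\phi$ with compact support in $U$. There cannot be more than $\Mor(u)$ disjoint open sets in which $u$ is unstable.

\subsection{The coarse topology of level sets}
For $J\subset\bbR$ and $\delta>0$ let
\[
	J_\delta=\{t\in\bbR:\dist(t,J)\le\delta\osc_\Omega u\}.
\]
Given a compact set $K\subset\Omega$, we define the \emph{coarse Betti number}
\[
	\cB_K(J,\delta)=\rank\Big[H_*\big(K\cap u^{-1}(J)\big)\longrightarrow H_*\big(u^{-1}(J_\delta)\big)\Big].
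\]
The map is induced by inclusion, and $H_*$ is singular homology in all degrees, with coefficients in a field. Taking $J$ to be a point or a half-line gives level, sublevel and superlevel sets. For $J=[c,\infty)$, the degree zero part counts the peaks in $K$ that reach the height $c$ and are separated by valleys deeper than $\delta\osc u$. Quantities of this type underlie the coarse nodal count of \cite{B22}.

\subsection{The Bernoulli function}
Suppose $n=2$ and let $F'=f$. The \emph{Bernoulli function} of $u$ is
\[
	P=\tfrac12|\nabla u|^2+F(u).
\]
A \emph{cell} of a critical point $x_0$ of $u$ is a component $D$ of a set $\{P>c_0\}$ that has compact closure in $\Omega$, contains $x_0$, and contains no other critical point of $u$. At a critical point $D^2P=-\det(D^2u)\,I$, so every nondegenerate local extremum of $u$ has a cell. With $m=\inf_DF(u)\le c_0$, the \emph{ratio} of the cell is
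\[
	\frac{P(x_0)-m}{c_0-m}\in(1,\infty].
\]
It is unchanged by rescaling $x$ or $u$, and by adding a constant to $F$.

\subsection{Statement of results}
We call $f$ \emph{admissible} for $u$ if, on the interval $[\inf u,\sup u]$, it is nonnegative, nonpositive, convex or concave.

\begin{theorem}\label{thm:main}
Let $2\le n\le9$ and let $K\subset\Omega$ be compact. There are constants $p=p(n)$ and $C=C(K,\Omega)$ such that, for every solution $u$ of \eqref{eq} with an admissible nonlinearity,
\begin{equation}\label{main}
	\cB_K(J,\delta)\le C\delta^{-p}\,\big(1+\Mor(u)\big)
\end{equation}
for all $J\subset\bbR$ and $\delta\in(0,1)$.
\end{theorem}

For two standard boundary value problems the estimate is global.

\begin{cor}\label{cor:global}
Let $2\le n\le9$, let $f$ be admissible for $u$, and let $\delta\in(0,1)$.
\begin{enumerate}
\item Suppose $\Omega$ is bounded, smooth and uniformly convex, and $u\in C^2(\overline\Omega)$ is positive in $\Omega$ and zero on $\pO$. For every $c$, at most $C\delta^{-p}(1+\Mor(u))$ components of $\{u>c-\delta\max u\}$ contain a point where $u\ge c$.
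\item Suppose $\Omega$ is a rectangular box and $u\in C^2(\overline\Omega)$ satisfies Neumann conditions. For every $J\subset\bbR$, the map $H_*(u^{-1}(J))\to H_*(u^{-1}(J_\delta))$, with preimages taken in $\overline\Omega$, has rank at most $C\delta^{-p}(1+\Mor_N(u))$.
\end{enumerate}
In both cases $C$ depends only on $\Omega$.
\end{cor}

For instance, the second part applies to all positive solutions of $\epsilon^2\Delta u-u+u^q=0$, with a constant independent of $\epsilon>0$ and $q>1$.

The linear dependence on the index cannot be improved. The function $\prod_i\cos kx_i$ on $(0,\pi)^n$ solves \eqref{eq} with $f$ linear, and both its index and its number of peaks are of order $k^n$. Small oscillations must be discarded, because $\mathrm{Re}\,(x_1+ix_2)^k$ has index zero and $2k$ nodal domains in the unit ball.

Some hypothesis on $f$ is also needed. Let $f(u)=\epsilon^{-2}(u-u^3)$, and let $u(x_1)$ be the periodic solution whose zeros are $1/k$ apart. As $\epsilon\to0$ the bottom of the spectrum of the one-dimensional linearization tends to zero \cite{CP89}. The derivative in $x_2$ then makes $u$ stable in the unit ball, although it has on the order of $k$ transition layers there.

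In the plane there is nevertheless a count that is valid for every nonlinearity.

\begin{theorem}\label{thm:plane}
Let $n=2$ and let $f\in C^1(\bbR)$ be arbitrary. Then $\Mor(u)$ is at least the number of critical points of $u$ that have a cell of ratio greater than $e^2$. The statement is false if $e^2$ is replaced by any smaller number.
\end{theorem}

For solutions of index zero this becomes a sharp gradient estimate.

\begin{cor}\label{cor:grad}
Let $\Omega\subset\bbR^2$ be bounded and $f\ge0$. Suppose $u\in C^1(\overline\Omega)$ is stable, vanishes on $\pO$ and has exactly one critical point in $\Omega$. Then
\[
	\max_{\overline\Omega}|\nabla u|\le e\,\max_{\pO}|\nabla u|,
\]
and the constant $e$ is optimal.
\end{cor}

The assumption on critical points is automatic when $f$ is smooth and $\Omega$ is smooth and uniformly convex \cite{CC98}.

\section{Estimates on stable balls}\label{sec:stable}

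In Sections \ref{sec:stable} and \ref{sec:cover} we assume the hypotheses of Theorem \ref{thm:main}, and $c$, $C$ denote positive constants depending only on $n$. After an affine change of the dependent variable, possibly reversing its sign, we have $\inf u=0$ and $\sup u=1$, and $f$ is either nonnegative or convex on $[0,1]$. Define
\[
	M=\max\Big\{0,\,-\min_{[0,1]}f\Big\}.
\]
Thus $f(u)\ge-M$, and $f$ is convex if $M>0$. No bound on $M$ is available.

\subsection{The H\"older estimate}
The next result is \cite[Theorem 1.2]{CFRS} when $M=0$. For $M>0$ see \cite{P23} and \cite[Remark 1.1]{C22}.

\begin{prop}\label{holder}
Let $2\le n\le9$. There is an exponent $\alpha=\alpha(n)\in(0,1)$ such that every stable solution $v\in C^2(B_1)$ of $\Delta v+g(v)=0$, with $g\in C^1$ and $g\ge-M$, satisfies
\[
	\|v\|_{C^\alpha(\overline B_{1/2})}\le C\big(\|v\|_{L^1(B_1)}+M\big).
\]
\end{prop}

Only the values of $g$ on the range of $v$ matter. Suppose $u$ is stable in $B_r(x)$. We apply the proposition after rescaling, either directly or after subtracting the mean of $u$ and using Poincar\'e's inequality. This gives
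\begin{equation}\label{scaled}
	|u(y)-u(z)|\le C\left(\frac{|y-z|}{r}\right)^{\alpha}\big(\min\{1,E\}+Mr^2\big),
	\qquad E^2=r^{2-n}\int_{B_r(x)}|\nabla u|^2,
\end{equation}
for $y,z\in\overline B_{r/2}(x)$.

\subsection{Large scales}
Estimate \eqref{scaled} is useless when $Mr^2$ is large. In that regime convexity forces a stable solution to be nearly constant. Let $\kappa=3+2/\alpha$.

\begin{lemma}\label{large}
Suppose $M>0$. There is a number $\theta\in[0,1]$, depending only on $f$, with the following property. If $\delta\in(0,1)$, $u$ is stable in $B_r(x)$, and $Mr^2\ge C_0\delta^{-\kappa}$, then $|u-\theta|\le\delta$ on $B_{r/2}(x)$. Here $C_0$ depends only on $n$.
\end{lemma}

\begin{proof}
Choose $t_*\in[0,1]$ with $f(t_*)=-M$. Let $\theta$ be the least point of $[0,t_*]$ at which $f\le0$, and set $t_1=\min\{\theta+\delta/2,\,t_*\}$. Since $t_*-\theta\le1$, and $f(\theta)=0$ if $\theta>0$, convexity gives
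\begin{equation}\label{convex}
	f(t)\ge M(\theta-t)\quad\text{for }0\le t<\theta,
	\qquad\qquad f(t_1)\le-M\delta/2 .
\end{equation}
Fix $y\in B_{r/2}(x)$.

For the lower bound, suppose $u(y)<\theta$. The function $z\mapsto\theta-u(z)-4|z-y|^2/r^2$ is positive at $y$ and nonpositive on $\partial B_{r/2}(y)$, so it has an interior maximum $z$. There $u(z)\le u(y)$ and $f(u(z))=-\Delta u(z)\le8n/r^2$. By \eqref{convex},
\[
	\theta-u(y)\le\theta-u(z)\le\frac{8n}{Mr^2}\le\delta .
\]

For the upper bound let $w=(u-t_1)_+\le1$. Where $w>0$, convexity implies $f(u)-f'(u)w\le f(t_1)$. Hence, for any Lipschitz function $\eta$ with compact support in $B_r(x)$,
\[
	0\le Q(w\eta)=\int w^2|\nabla\eta|^2+\int\big(f(u)-f'(u)w\big)w\eta^2
	\le\int w|\nabla\eta|^2-\frac{M\delta}{2}\int w\eta^2 .
\]
We use this inequality $n$ times, with cutoffs on nested balls between $B_{3r/4}(x)$ and $B_r(x)$, to obtain
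\begin{equation}\label{wdecay}
	\int_{B_{3r/4}(x)}w\le C(M\delta r^2)^{-n}r^n .
\end{equation}
Now suppose $u(y)>\theta+\delta$, so that $w(y)\ge\delta/2$. Let $r_0=M^{-1/2}$, which is at most $r/4$ if $C_0\ge16$. By \eqref{scaled} on $B_{r_0}(y)$, we have $w\ge\delta/4$ on a ball of radius $c\delta^{1/\alpha}r_0$ about $y$. Comparison with \eqref{wdecay} yields
\[
	\delta^{1+n/\alpha}r_0^n\le C\delta^{-n}(r_0/r)^{2n}r^n .
\]
Therefore $Mr^2\le C\delta^{-2-2/n-2/\alpha}\le C\delta^{-\kappa}$, which is impossible if $C_0$ is large enough.
\end{proof}

Combining the two regimes gives a modulus of continuity in which $M$ does not appear.

\begin{lemma}\label{modulus}
For $\delta\in(0,1)$ let $\epsilon=c\,\delta^{(\kappa+1)/\alpha}$, with $c\le1/4$ sufficiently small. If $u$ is stable in $B_r(x)$, then its oscillation on $\overline B_{\epsilon r}(x)$ is at most $\delta$.
\end{lemma}

\begin{proof}
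If $Mr^2\ge C_0(\delta/2)^{-\kappa}$ this follows from Lemma \ref{large}. Otherwise \eqref{scaled} bounds the oscillation by $C\epsilon^\alpha\delta^{-\kappa}$.
\end{proof}

\section{Construction of the cover}\label{sec:cover}

Rescaling $x$, we assume that $\dist(K,\pO)>12$, and write $K_r$ for the closed $r$-neighborhood of $K$. We also assume $\Mor(u)<\infty$. Let $N_K$ be the cardinality of a finite subset of $K$ that is within distance $1$ of every point of $K$, and put
\[
	N=N_K+\Mor(u),\qquad p=2+n(\kappa+1)/\alpha .
\]
The purpose of this section is to prove the following.

\begin{prop}\label{cover}
For each $\delta\in(0,1)$ there is a cover $\cU$ of $K$ by closed balls and closed spherical shells in $\Omega$ such that:
\begin{enumerate}
\item the oscillation of $u$ on each member of $\cU$ is at most $\delta$;
\item at most $C\delta^{-p}N$ subfamilies of $\cU$ have nonempty intersection;
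\item each such subfamily has at most $C$ members.
\end{enumerate}
\end{prop}

\subsection{The unstable points}
We first locate the instability at finitely many points.

\begin{lemma}\label{points}
There is a set $X\subset K_7$ of at most $N$ points such that $d(x)=\dist(x,X)$ is at most $1$ on $K$, and $u$ is stable in $B_{d(x)/4}(x)$ for every $x\in K_7\setminus X$.
\end{lemma}

\begin{proof}
For $x\in K_7$ let $\rho(x)$ be the largest $r\le4$ such that $u$ is stable in $B_r(x)$. This function is positive and $1$-Lipschitz. If $x$ lies in the compact set $Y=\{\rho\le2\}$, then $u$ is unstable in $B_{2\rho(x)}(x)$.

Select points of $Y$ one at a time. At each step minimize $\rho$ among those $x\in Y$ for which $B_{2\rho(x)}(x)$ is disjoint from the corresponding balls already selected. The process stops after at most $\Mor(u)$ steps. Given $x\in Y$, consider the first selected point $a$ whose ball meets that of $x$. Then $\rho(a)\le\rho(x)$, and so $|x-a|\le4\rho(x)$.

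Let $X$ consist of the selected points and the $N_K$ points described above. We have shown that $d\le4\rho$ on $Y$. On the rest of $K_7$ we have $d\le8<4\rho$.
\end{proof}

\subsection{The shells}
We put the points of $X$ in farthest-first order, as in \cite{G85}. Choose $a_1$ arbitrarily and set $\ell_1=\infty$. For $j\ge2$ choose $a_j$ to maximize
\[
	\ell_j=\dist\big(a_j,\{a_1,\dots,a_{j-1}\}\big).
\]
The sequence $\ell_j$ is nonincreasing. Let $X_s=\{a_j:\ell_j>s\}$. Distinct points of $X_s$ are more than $s$ apart, and every point of $X$ is within $s$ of $X_s$.

By a \emph{pair} we mean $(a,s)$ with $s\in\{1,\frac12,\frac14,\dots\}$ and $a\in X_s\cap K_3$. To each pair we attach the sets
\[
	A(a,s)=\{x:s\le|x-a|\le3s\}\subset K_6,
	\qquad
	S(a,s)=\{x\in A(a,s):d(x)\ge s\}.
\]
The sets $S(a,s)$ cover $K\setminus X$. Indeed, if $x\in K$ and $s\le d(x)<2s$, then some $a\in X_s$ satisfies $s\le|x-a|<3s$.

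Call a pair \emph{isolated} if no $b\in X$ satisfies $s/4<|b-a|<8s$. In this case
\begin{equation}\label{isol}
	3s/4\le d\le3s\quad\text{on }A(a,s),
\end{equation}
so $u$ is stable in $B_{s/8}(x)$ for every $x\in A(a,s)$. Although there are infinitely many pairs, few of them fail to be isolated.

\begin{lemma}\label{count}
At most $CN$ pairs are not isolated.
\end{lemma}

\begin{proof}
Suppose $b\in X$ and $s/4<|b-a|<8s$. Choose $b'\in X_{s/8}$ within $s/8$ of $b$, so that $s/8<|b'-a|<9s$. Let $a_j$ be whichever of $a$ and $b'$ comes later in the ordering. Then
\[
	s/8<\ell_j<9s,\qquad|a_j-a|<9s .
\]
For a given $j$, the first condition allows at most seven values of $s$. For each of these, the second allows at most $19^n$ points $a\in X_s$.
\end{proof}

\subsection{The necks}
We next show that $u$ is almost constant on most isolated shells, and that these can be merged into a bounded number of long necks. Let $s_0=\min\{1,M^{-1/2}\}$, with $s_0=1$ if $M=0$. An isolated pair is called \emph{good} if either
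\[
	s\le s_0\ \text{ and }\ \osc_{A(a,s)}u\le\delta/4,
	\qquad\text{or}\qquad
	s>s_0\ \text{ and }\ |u-\theta|\le\delta/8\ \text{ on }A(a,s),
\]
where $\theta$ is given by Lemma \ref{large}. All other pairs, isolated or not, are \emph{bad}.

\begin{lemma}\label{neck}
For each $a\in X\cap K_3$, at most $C\delta^{-2}$ isolated pairs $(a,s)$ are bad. Moreover, the mean $\bar u(s)$ of $u$ over $\partial B_s(a)$ has total variation at most $C$ on $(0,s_0]$.
\end{lemma}

\begin{proof}
The function $v=u-M|x-a|^2/(2n)$ is superharmonic on $B=B_{8s_0}(a)$, and $|v|\le C$ there because $Ms_0^2\le1$. Its spherical means are monotone, which proves the second assertion.

Let $h=\sup_Bv-v$, so that $\Delta(h^2)\ge2|\nabla v|^2$. We integrate this against the Green function of $B$ with pole $a$, which is at least $c|x-a|^{2-n}$ on $B_{4s_0}(a)$. Since $|\nabla u|\le|\nabla v|+M|x-a|$, the result is
\[
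	\int_{B_{4s_0}(a)}|\nabla u|^2\,|x-a|^{2-n}\,dx\le C .
\]
Define $E(s)^2=s^{2-n}\int_{\{s/2<|x-a|<4s\}}|\nabla u|^2$. These shells have bounded overlap, so summing over dyadic $s$ gives
\begin{equation}\label{sum}
	\sum_{s\le s_0}\big(E(s)+Ms^2\big)^2\le C .
\end{equation}

Suppose $(a,s)$ is isolated. The set $A(a,s)$ is connected, and is covered by at most $C$ balls $B_{s/16}(x)$ with centers in $A(a,s)$. Applying \eqref{scaled} on each of the doubled balls, we find
\[
	\osc_{A(a,s)}u\le C\big(E(s)+Ms^2\big).
\]
By \eqref{sum}, at most $C\delta^{-2}$ isolated pairs with $s\le s_0$ are bad. If $s>s_0$ then $Ms^2>1$, and Lemma \ref{large} shows that the pair is good as soon as $Ms^2\ge C\delta^{-\kappa}$. This leaves at most $C\log(2/\delta)$ further values of $s$.
\end{proof}

Together, Lemmas \ref{count} and \ref{neck} show that there are at most $C\delta^{-2}N$ bad pairs in all.

Fix $a\in X\cap K_3$. Divide $(0,s_0]$ into at most $C/\delta$ intervals, on each of which $\bar u$ varies by at most $\delta/2$, and regard $(s_0,1]$ as one further interval. A \emph{run} is a maximal set of consecutive dyadic numbers $s$ that lie in the same interval and for which $(a,s)$ is a good pair. The union of the corresponding sets $A(a,s)$ is called a \emph{neck}.

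Because $X$ is finite and $u$ is continuous, one run contains all sufficiently small $s$. We add the point $a$ to its neck, which becomes a closed ball. Every other neck is a closed spherical shell. The definition of a good pair ensures that $u$ oscillates by at most $\delta$ on each neck. A run can end only at a bad pair or at the end of an interval, so the total number of necks is at most $C\delta^{-2}N$.

\subsection{The intersections}
It remains to cover the bad pairs and to see how the pieces meet.

\begin{proof}[Proof of Proposition \ref{cover}]
Let $\epsilon$ be as in Lemma \ref{modulus}. For each bad pair choose a maximal $\epsilon s/4$-separated subset of $S(a,s)$, and take the closed balls of radius $\epsilon s/4$ about its points. We call these \emph{small balls}. They cover $S(a,s)$, and there are at most $C\epsilon^{-n}$ of them. By Lemmas \ref{points} and \ref{modulus}, $u$ oscillates by at most $\delta$ on each.

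Let $\cU$ consist of all small balls and all necks. It covers $K$, satisfies (1), and has at most $C\delta^{-2}\epsilon^{-n}N\le C\delta^{-p}N$ members.

We claim that each small ball meets at most $C$ members of $\cU$. A small ball of the pair $(a,s)$ lies in $B_{4s}(a)$, and $s/2\le d\le4s$ on it. In particular it misses $X$. Suppose it meets a small ball of a bad pair $(a',s')$, or the shell of a good pair $(a',s')$. Comparing the values of $d$, using \eqref{isol} in the second case, we get
\[
	s/8\le s'\le8s,\qquad|a-a'|\le36s .
\]
Since $X_{s'}$ is $s'$-separated, there are at most $C$ such pairs. A good pair belongs to one neck. For a bad pair, the separation of the centers shows that at most $C$ of its small balls meet the given one. This proves the claim.

Next, necks with different centers are disjoint. Suppose the shells of good pairs $(a,s)$ and $(a',s')$ meet, with $a\ne a'$ and $s'\le s$. Then \eqref{isol} gives $s'\ge s/4$. Both centers lie in $X_{s'}$, so $s/4<|a-a'|\le6s$, which contradicts the fact that $(a,s)$ is isolated. The centers themselves lie in no good shell, again by \eqref{isol}. Finally, two shells $A(a,s)$ and $A(a,s')$ meet only if $s'/s\in\{\frac12,1,2\}$. Hence each neck meets at most two other necks.

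A subfamily with nonempty intersection therefore either contains a small ball, and then lies among the at most $C$ members that meet this ball, or consists of a neck and some of the two adjacent necks. Properties (2) and (3) follow.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We keep the normalization $\osc u=1$. Given $J$ and $\delta$, let $U$ be the union of those members of $\cU$ that meet $K\cap u^{-1}(J)$. By part (1) of Proposition \ref{cover},
\[
	K\cap u^{-1}(J)\subset U\subset u^{-1}(J_\delta).
\]
The map defining $\cB_K(J,\delta)$ thus factors through $H_*(U)$. Each member of $\cU$ is defined by at most two quadratic inequalities. Parts (2) and (3) of the proposition, together with Lemma \ref{betti}, give
\[
	\cB_K(J,\delta)\le\dim H_*(U)\le C\delta^{-p}\big(N_K+\Mor(u)\big),
\]
which proves \eqref{main}. \qed

\begin{proof}[Proof of Corollary \ref{cor:global}]
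(1) The method of moving planes provides a compact set $K\subset\Omega$, depending only on $\Omega$, that contains every local maximum of every positive solution \cite{GNN79,FLN82}. We may assume $c>0$. Each component being counted contains a local maximum with value at least $c$, and hence a point of $K\cap\{u\ge c\}$. Points obtained from different components lie in different components of $\{u\ge c-\frac\delta2\max u\}$. The number in question is therefore at most $\cB_K([c,\infty),\delta/2)$.

(2) Extend $u$ by even reflection to the concentric box with three times the side lengths. This is a union of $3^n$ copies of $\Omega$, so by Neumann bracketing the extension has index at most $3^n\Mor_N(u)$. Apply Theorem \ref{thm:main} with $K=\overline\Omega$. Folding the large box onto $\overline\Omega$ is a retraction that preserves $u$. Hence the inclusion of $\overline\Omega\cap u^{-1}(J_\delta)$ into the corresponding subset of the large box is injective on homology, and the result follows.
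\end{proof}

\section{The planar case}\label{sec:plane}

We now let $n=2$ and drop the assumption that $f$ is admissible.

\subsection{The general framework}
Write $q=|\nabla u|$. Near any point where $q>0$ we have $\nabla u=q(\cos\vartheta,\sin\vartheta)$ for a $C^1$ function $\vartheta$. Using \eqref{eq} to eliminate $f(u)$, we compute
\[
	P_x=u_yu_{xy}-u_xu_{yy}=-q^2\vartheta_y,
	\qquad
	P_y=u_xu_{xy}-u_yu_{xx}=q^2\vartheta_x .
\]
Consequently
\begin{equation}\label{div}
	\dv\big(q^{-2}\nabla P\big)=0\quad\text{weakly in }\{q>0\}.
\end{equation}

\begin{lemma}
For every Lipschitz function $\eta$ with compact support in $\Omega$,
\begin{equation}\label{SZ}
	Q(q\eta)=\int_{\{q>0\}}\left[q^2|\nabla\eta|^2-\frac{|\nabla P|^2}{q^2}\,\eta^2\right].
\end{equation}
\end{lemma}

\begin{proof}
Each derivative $u_j$ solves $Lu_j=0$, so $Q(\eta u_j)=\int u_j^2|\nabla\eta|^2$. On $\{q>0\}$ we have
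\[
	\sum_j|\nabla(\eta u_j)|^2=|\nabla(q\eta)|^2+q^2|\nabla\vartheta|^2\eta^2,
	\qquad q^2|\nabla\vartheta|^2=q^{-2}|\nabla P|^2 .
\]
On $\{q=0\}$ the gradients of $\eta u_j$ and $q\eta$ vanish almost everywhere. Summing over $j$ gives the result.
\end{proof}

\subsection{Unstable cells}
The inequality in Theorem \ref{thm:plane} comes from choosing $\eta$ to be a function of $P$.

\begin{prop}\label{cell}
If a cell $D$ has ratio greater than $e^2$, then $u$ is unstable in $D$.
\end{prop}

\begin{proof}
Let $x_0$, $c_0$ and $m$ be as in the definition of the ratio. Choose $c_1>c_0$ so that $c_2=m+e^2(c_1-m)$ is less than $P(x_0)$. For $t\in[c_1,c_2]$ define
\[
	\sigma=\frac12\log\frac{t-m}{c_1-m}\in[0,1],
	\qquad g(t)=\sigma e^{-\sigma},
	\qquad G(t)=2(c_1-m)\,\sigma(1-\sigma).
\]
Extend $g$ by $0$ below $c_1$ and by $e^{-1}$ above $c_2$, and extend $G$ by zero. Both functions are Lipschitz, and on $(c_1,c_2)$
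\[
	4(t-m)^2g'(t)^2-g(t)^2=(1-2\sigma)e^{-2\sigma}=G'(t).
\]
Let $\eta=g(P)$ in $D$ and $\eta=0$ elsewhere. Since $q^2\le2(P-m)$ in $D$, equation \eqref{SZ} implies
\[
	Q(q\eta)\le\int_{D}\nabla\big[G(P)\big]\cdot\frac{\nabla P}{q^2}
	\;-\;e^{-2}\int_{D\cap\{P>c_2\}}\frac{|\nabla P|^2}{q^2}.
\]
The restriction of $G(P)$ to $D$ has compact support in $D\setminus\{x_0\}$, where $q>0$. The first integral therefore vanishes by \eqref{div}. The second is positive, because $P$ takes every value between $c_2$ and $P(x_0)$ in the connected set $D$.
\end{proof}

Two components of superlevel sets of $P$ are either disjoint or nested. Cells of different critical points cannot be nested, so they are disjoint. The first assertion of Theorem \ref{thm:plane} follows.

\begin{proof}[Proof of the inequality in Corollary \ref{cor:grad}]
Normalize $F(0)=0$. Since $u\ge0$ we have $F(u)\ge0$, and $P=q^2/2$ on $\pO$. Let $c_0>\max_{\pO}P$ and suppose that $\max P>e^2c_0$. By \eqref{div} and the strong maximum principle, this maximum is attained at the critical point $x_0$. The component of $\{P>c_0\}$ containing $x_0$ is a cell with $m\ge0$, so its ratio exceeds $e^2$. This contradicts Proposition \ref{cell}. Hence $q^2/2\le P\le e^2c_0$, and we let $c_0$ decrease to $\max_{\pO}P$.
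\end{proof}

\subsection{The radial case}
We finish by showing that the constants are sharp. Given $\epsilon\in(0,\frac13)$, choose a smooth function $\beta\ge-1$ on $\bbR$ with
\[
	\beta=1\ \text{on }(-\infty,-2],\qquad
	\beta\ge1\ \text{on }[-2,-1],\qquad
	\beta\ge2/\epsilon\ \text{on }[-1,-\epsilon],\qquad
	\beta=-1\ \text{on }[0,\infty).
\]
On the disk of radius $R=e^{1-2\epsilon}$ write $\tau=\log r$, and define
\[
	q(r)=\exp\int_0^\tau\beta,\qquad u(r)=\int_r^Rq .
\]
Then $u$ is smooth and strictly decreasing in $r$, and $-\Delta u=(1+\beta)q/r$ is nonnegative and constant near the origin. Thus $u$ solves \eqref{eq} for a smooth $f\ge0$. Note that $q=1/r$ for $r\ge1$.

To see that $u$ is stable, consider the continuous, negative function
\[
	y(\tau)=
	\begin{cases}
	-1, & \tau\le-1,\\
	\tau, & -1\le\tau\le-\epsilon,\\
	1-\big((1+\epsilon)^{-1}-\epsilon-\tau\big)^{-1}, & -\epsilon\le\tau\le1-2\epsilon .
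	\end{cases}
\]
It satisfies $y'+y^2+2\beta y+1\le0$ on each of the three intervals. On the last one this follows from $y'=-(y-1)^2$ and $\beta\ge-1$. Since $(q^2)_\tau=2\beta q^2$, we obtain
\[
	\big(q^2y\eta^2\big)_\tau\le q^2\big(2y\eta\eta_\tau-y^2\eta^2-\eta^2\big)\le q^2\big(\eta_\tau^2-\eta^2\big).
\]
Here $|\nabla\vartheta|=1/r$. Integrating in $\tau$ and the polar angle, and using \eqref{SZ}, we conclude that $Q(q\eta)\ge0$ whenever $\eta$ has compact support in the punctured disk. A point has zero capacity, so $\Mor(u)=0$.

On the other hand $P_r=-q^2/r<0$, so the disk of radius $R'=e^{1-3\epsilon}$ is a cell. For this cell $m=F(u(R'))$ and $c_0-m=1/(2R'^2)$, while $P(0)-m\ge q(1)^2/2=1/2$. Its ratio is therefore at least $e^{2-6\epsilon}$. Moreover $q(1)/q(R)=e^{1-2\epsilon}$. Letting $\epsilon\to0$ completes the proofs of Theorem \ref{thm:plane} and Corollary \ref{cor:grad}. \qed

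\appendix

\section{Betti numbers of unions}\label{app}

\begin{lemma}\label{betti}
Let $U$ be the union of a finite family of compact subsets of $\bbR^n$, each defined by at most two non-strict quadratic inequalities. Suppose that at most $\nu$ subfamilies have nonempty intersection, and that each of these has at most $k$ members. Then $\dim H_*(U)\le C(n,k)\,\nu$.
\end{lemma}

\begin{proof}
Compact semialgebraic sets can be triangulated simultaneously. For two such sets the Mayer--Vietoris sequence therefore gives
\[
	\dim H_*(A\cup B)\le\dim H_*(A)+\dim H_*(B)+\dim H_*(A\cap B).
\]
By induction, $\dim H_*(U)$ is at most the sum of the total Betti numbers of the intersections of all subfamilies. A theorem of Milnor \cite{M64} states that a subset of $\bbR^n$ defined by non-strict polynomial inequalities of total degree $D$ has total Betti number at most $\frac12(2+D)(1+D)^{n-1}$. This applies to each nonempty intersection with $D\le4k$.
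\end{proof}

\end{document}
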